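\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Non-uniqueness for KP equations]{Non-uniqueness of finite mass solutions to KP equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that unconditional uniqueness in $L^2$ fails for the three-dimensional KP-I and KP-II equations, and for the dispersion generalized KP-II equation on the plane for every $1\le\alpha<2$, where $\alpha=2$ is KP-II. Each smooth datum has infinitely many solutions in $C([0,T];L^2)$, and a dense set of data has infinitely many that conserve the mass. For $4/3<\alpha<2$ this happens although the equation has a global analytic flow on $L^2(\R^2)$. For KP-II on the plane, we obtain non-uniqueness of square integrable solutions in $H^{s,0}$ for all $s<0$.
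\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We are concerned with uniqueness for the Cauchy problem
\begin{equation}\label{KP}
\begin{cases}
\big(u_t-D_x^\alpha u_x+(u^2)_x\big)_x+\epsilon\,\Delta_y u=0,\\
u(0,x,y)=\phi(x,y),
\end{cases}
\end{equation}
where $u$ is real valued, $(x,y)\in\R\times\R^d$ with $d\in\{1,2\}$, $D_x=|\partial_x|$, $\alpha\ge1$ and $\epsilon=\pm1$. For $\alpha=2$ these are the Kadomtsev--Petviashvili equations: KP-I if $\epsilon=-1$ and KP-II if $\epsilon=1$. The case $\alpha=1$ is the KP version of the Benjamin--Ono equation, a model for internal waves in deep water \cite{AS,LPS}. Smooth solutions conserve the mass $\int u^2$. Finiteness of the mass is also what makes the nonlinearity an integrable function, so $L^2$ is the natural space for weak solutions.

On the plane, KP-II is globally well-posed in $L^2$ by Bourgain's theorem \cite{Bo}. It is locally well-posed down to the scaling exponent $s=-1/2$ in the spaces $H^{s,0}$, whose norm is $\|\jb{\xi}^s\hat\phi(\xi,\mu)\|_{L^2}$ \cite{Ha,HHK}. Hadac \cite{Ha} constructed a global flow on $L^2(\R^2)$, analytic for short times, for $\epsilon=1$ and all $4/3<\alpha\le6$. The KP-I equation is globally well-posed in the energy space \cite{IKT} and locally in $H^{s,0}$ for $s>1/2$ \cite{Guo,KSS}. For $d=2$ we refer to Koch and Li \cite{KL} for KP-II and to Herr, Sanwal and Schippa \cite{HSS} for KP-I.

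The low regularity results above give uniqueness in an auxiliary space. Following Kato \cite{Kato}, one asks whether this space can be dropped, that is, whether uniqueness is \emph{unconditional}. For KdV the answer is yes in $L^2(\R)$ \cite{Zhou}, and Molinet and Zhu \cite{MZ} extended this to a range of weaker dispersions $\alpha<2$. For KP-I and KP-II on the plane, Guo and Molinet \cite{GM} proved unconditional uniqueness in $H^{s,0}$ for $s>3/4$, and Patterson \cite{Pa} reached $s>0$ for the fifth order equations.

In the opposite direction, the closest work is that of Radu \cite{Ra}, which follows \cite{Ch,GMPR}. It gives non-unique ``singular'' solutions of the two-dimensional KP equations in $C_tH^{s,0}$, $s<0$. For the quadratic equations these are not shown to be square integrable, and $u^2$ is defined by a Fourier convolution. Our purpose is to show that uniqueness can fail for solutions of finite mass, with the ordinary product.

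Put $n=d+1$ and let $U(t)$ be the Fourier multiplier with symbol $e^{it(\xi|\xi|^\alpha-\epsilon|\mu|^2/\xi)}$. A \emph{weak solution} on $[0,T]$ is a function $u\in L^2([0,T]\times\R^n)\cap C([0,T];H^{-3})$ such that
\begin{equation}\label{duh}
u(t)=U(t)\phi-\int_0^tU(t-t')\partial_x(u^2)(t')\,dt'\quad\text{in }H^{-3}(\R^n).
\end{equation}
This makes sense because $L^1\subset H^{-2}$, and it implies \eqref{KP} in the sense of distributions. A \emph{classical solution} is a weak solution in $C([0,T];H^\infty)$. Every $\phi\in H^\infty$ has one for some $T>0$. We consider three cases:
\begin{itemize}
\item[(A)] $\epsilon=\pm1$, and either $d=2$, $1\le\alpha<3$, or $d=1$, $1\le\alpha<5/3$;
\item[(B)] $\epsilon=1$, $d=1$, $1\le\alpha<2$;
\item[(C)] $\epsilon=1$, $d=1$, $\alpha=2$.
\end{itemize}
Case (A) contains KP-I and KP-II in $\R^3$, and both KP--Benjamin--Ono equations in $\R^2$. Our main results are the following.

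\begin{theorem}\label{th1}
Assume (A) or (B), and let $\bar u$ be a classical solution on $[0,T]$ with datum $\phi$.\\
(1) For every $t_0\in[0,T)$, infinitely many weak solutions in $C([0,T];L^2)$ coincide with $\bar u$ on $[0,t_0]$.\\
(2) Every $L^2$-neighborhood of $\phi$ contains a datum which has infinitely many weak solutions in $C([0,T];L^2)$ with constant mass.
\end{theorem}

Part (1) applies in particular to $\bar u=0$. By part (2), a dense set of data in $L^2$ has infinitely many mass conserving solutions on some time interval. In case (B) with $\alpha>4/3$, they can be continued for all times by the flow of \cite{Ha}. Hence Hadac's well-posedness theorem in $L^2$ is not unconditional for any $\alpha<2$, and conservation of mass does not single out his solution.

For KP-II on the plane, the construction misses $C([0,T];L^2)$ by an arbitrarily small amount. Call \emph{weight} a bounded measurable function $m:\R\to(0,\infty)$ that tends to $0$ at infinity, and set $\|f\|_{L^2_m}=\|m(\xi)\hat f(\xi,\mu)\|_{L^2}$.

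\begin{theorem}\label{th2}
Assume (C). Let $m$ be a weight, $\bar u$ a classical solution on $[0,T]$, and $t_0\in[0,T)$. Then infinitely many weak solutions in
\[
L^2([0,T]\times\R^2)\cap C([0,T];L^2_m)
\]
coincide with $\bar u$ on $[0,t_0]$.
\end{theorem}

With $m=1/\log(e+|\xi|)$, these solutions belong to $C([0,T];H^{s,0})$ for all $s<0$.

The proofs use convex integration. We replace $u^2$ by $u^2+R$ in the equation, with a defect $R\ge0$, and we repeatedly convert a fixed fraction of $R$ into the square of an oscillating wave. The difficulty is the sign of $R$. A square is nonnegative and there is no pressure to absorb a positive error, so every error must be dominated \emph{pointwise} by the defect that is already present. A wave of frequency $K$ and amplitude $b$, localized at unit scale in $x$, produces an error of size $K^{\alpha-1}b$. It can therefore be used only where $R\gg K^{2\alpha-2}$.

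The main step is to move the defect, modulo the range of the linear operator, onto sets so small that this inequality holds. We first concentrate it on thin tubes parallel to the $x$-axis, which is enough in case (A). In case (B) we then concentrate it inside each tube on packets that travel at the group velocity of the wave. This works because, for $\epsilon=1$, the principal linear terms form a Laplacian in the frame of the packet. The resulting defect has size
\[
K^{2\alpha-2}\cdot K^{\frac{(2-\alpha)(3\alpha+4)}{2(\alpha+2)}},
\]
so KP-II is exactly the borderline case. There a large constant is missing, and we gain it by concentrating in time.

Several ideas come from fluid dynamics. The use of subsolutions and the construction of the data in Theorem \ref{th1}(2) follow De Lellis and Sz\'ekelyhidi \cite{DS1,DS2}; see also \cite{SW}. The tubes and packets are relatives of the concentrated Mikado flows of \cite{DaS,MS} and of the intermittent building blocks of \cite{BV,BCV}. Concentration in time is due to Cheskidov and Luo \cite{CL}. The corrector in Lemma \ref{packets} is a truncated Hadamard parametrix.

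\begin{remark}
We do not decide whether KP-II on the plane is unconditionally well-posed in $L^2$, and we do not claim any positive Sobolev regularity for our solutions.
\end{remark}

\begin{remark}
The data in Theorem \ref{th1}(2) cannot be smooth. If $u\in C([0,T];L^2)$ is a weak solution with the same datum as $\bar u$, then \eqref{duh} gives $\frac{d}{dt}\int u\bar u=\int \bar u_x(u-\bar u)^2$. Thus
\[
\|u(t)-\bar u(t)\|_{L^2}^2=\|u(t)\|_{L^2}^2-\|\phi\|_{L^2}^2-2\int_0^t\!\!\int\bar u_x(u-\bar u)^2,
\]
and Gronwall's lemma yields $u=\bar u$ if the mass of $u$ never exceeds that of $\phi$.
\end{remark}

\section{Preliminary}

We write $z=(x,y)$, $C_TX=C([0,T];X)$ and
\[
P=\partial_t\partial_x+D_x^{\alpha+2}+\epsilon\Delta_y .
\]
Functions in $C_c^\infty([0,T]\times\R^n)$ need not vanish at $t=0$ or $t=T$. The relaxed equation is
\begin{equation}\label{rel}
u(t)=U(t)u(0)-\int_0^tU(t-t')\partial_x(u^2+R)(t')\,dt'\quad\text{in }H^{-3}.
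\end{equation}

\begin{definition}
A \emph{subsolution} is a real pair $(u,R)\in C_TL^2\times C_TL^1$ with $R\ge0$ that satisfies \eqref{rel}. Its \emph{total mass} at time $t$ is $\int(u^2+R)(t)\,dz$. It is \emph{strict} on a relatively open set $J\subset[0,T]$ if $u$ and $R$ are continuous on $J\times\R^n$, and $\jb{x}^2R$ has a positive lower bound on $I\times\R\times\{|y|\le L\}$ for every compact $I\subset J$ and every $L$.
\end{definition}

We use two standard properties of $D_x^{\alpha+2}$. Let $1\le\alpha<3$ and $f\in C_c^\infty(\R)$. A Littlewood--Paley decomposition gives, for all $\lambda>0$,
\begin{equation}\label{near}
\|D_x^{\alpha+2}f\|_{L^\infty}\lesssim\lambda^{\alpha}\|f''\|_{L^\infty}+\lambda^{\alpha-4}\|f^{(6)}\|_{L^\infty}.
\end{equation}
Moreover, for $x\notin\supp f$,
\begin{equation}\label{far}
D_x^{\alpha+2}f(x)=c_\alpha\int\frac{f(x')}{|x-x'|^{\alpha+3}}\,dx',\qquad\text{with } c_\alpha=0\text{ if }\alpha=2 .
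\end{equation}

\begin{lemma}\label{pot}
Let $(u,R)$ be a subsolution and let $\Phi\in C_c^\infty([0,T]\times\R^n)$ be real. Set
\begin{equation}\label{upd}
v=\partial_x^2\Phi,\qquad R'=R-P\Phi-2uv-v^2 .
\end{equation}
Then $R'\in C_TL^1$, the pair $(u+v,R')$ satisfies \eqref{rel}, and for every $t$
\begin{equation}\label{massid}
\int\big((u+v)^2+R'\big)\,dz=\int(u^2+R)\,dz .
\end{equation}
\end{lemma}

\begin{proof}
We have $v_t-D_x^\alpha v_x+\epsilon\partial_x^{-1}\Delta_yv=\partial_xP\Phi$ and $(u+v)^2+R'=u^2+R-P\Phi$. By \eqref{near} and \eqref{far}, $P\Phi\in C_TL^1$, and its integral in $z$ is zero.
\end{proof}

Applying \eqref{upd} successively with several functions $\Phi$ is the same as applying it once with their sum.

For $p\in\{1,2\}$, fix a radial $\beta\in C_c^\infty(\R^p)$ with $0\le\beta\le1$, supported in $\{|w|<1/2\}$ and equal to $1$ on $\{|w|\le1/4\}$. We put $\psi=\beta(4\,\cdot)$. The dimension $p$ will be clear from the argument of the function.

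\begin{lemma}\label{rad}
For $0<h\le\sigma$ there is $\Theta=\Theta_{\sigma,h}\in C_c^\infty(\R^p)$, supported in $\{|w|<\sigma/2\}$, such that
\[
\Delta\Theta=(\sigma/h)^p\beta(w/h)-\beta(w/\sigma).
\]
If $p=1$, then $|\Theta|\lesssim\sigma^2$. If $p=2$, then on the support of $\Theta$
\[
|\Theta|\lesssim\sigma^2\log\frac{3\sigma}{|w|+h},\qquad|\partial^k\Theta|\lesssim_k\sigma^2(|w|+h)^{-|k|}\quad(k\ne0).
\]
\end{lemma}

\begin{proof}
Let $G$ be the Newtonian potential of $\beta$. Outside a ball of radius less than $1/2$, it equals $c|w|$ if $p=1$ and $c\log|w|$ if $p=2$. For $p=1$ take $\Theta=\sigma hG(w/h)-\sigma^2G(w/\sigma)$. For $p=2$ take $\Theta=\sigma^2\big(G(w/h)-G(w/\sigma)-c\log(\sigma/h)\big)$.
\end{proof}

Finally we need the stability of smooth solutions with respect to the defect.

\begin{lemma}\label{stab}
Let $\bar u,\bar R\in C_TH^\infty$ satisfy \eqref{rel}. There are $\delta,C>0$ with the following property. Let $S\in C_TH^\infty$, and assume that $\zeta(t)=\int_0^tU(t-t')\partial_xS(t')\,dt'$ satisfies $\|\zeta\|_{C_TH^4}\le\delta$. Then \eqref{rel} with defect $\bar R+S$ and datum $\bar u(0)$ has a unique solution $u\in C_TH^\infty$, and
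\[
\|u-\bar u\|_{C_TH^3}\le C\|\zeta\|_{C_TH^4}.
\]
\end{lemma}

\begin{proof}
The classical energy method (see for instance \cite{IN}) gives local existence and uniqueness in $H^\infty$, and the solution persists as long as its $H^3$ norm is bounded. For the integral equation, this method uses only that $U(t)$ is a unitary Fourier multiplier. The function $w=u-\bar u+\zeta$ vanishes at $t=0$ and solves the linear equation with source
\[
-\partial_x\big(w^2+2(\bar u-\zeta)w+\zeta^2-2\bar u\zeta\big).
\]
Hence $\frac d{dt}\|w\|_{H^3}\le C(1+\|w\|_{H^3})\|w\|_{H^3}+C\|\zeta\|_{H^4}$. Gronwall's lemma and a continuity argument conclude the proof.
\end{proof}

\section{Concentration of the defect}\label{s3}

In this section and the next, $(u,R)$ is a subsolution. We work with three nonnegative amplitudes $A,B,a\in C_c^\infty([0,T]\times\R^n)$, for the tubes, the packets and the wave respectively. Given $\eta\in(0,1]$, we denote by
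\[
\cN_f=\{(t,z):\ (t,z')\in\supp f\text{ for some }z'\text{ with }|z-z'|\le\eta\}
\]
the spatial $\eta$-neighborhood of the support of $f$. The parameter $\tau\in(0,1]$ below is a time scale. It equals $1$ except in case (C).

\begin{hypothesis}\label{H}
The amplitudes vanish for $|z|\ge1/\eta$, and:
\begin{itemize}
\item[(i)] $R\ge2A$, $A\ge4B$ and $B\ge4a^2$;
\item[(ii)] $\tau R\ge\eta$ on $\cN_A$, $\tau A\ge\eta$ on $\cN_B$, and $\tau B\ge\eta$ on $\cN_a$;
\item[(iii)] $|\partial_t^i\partial_z^k(\tau A,\tau B,\tau^{1/2}a)|\le C_{i,k}\tau^{-i}$ for all $i,k$;
\item[(iv)] $|u|\le C_0$ on $\cN_A$;
\item[(v)] if $\alpha\ne2$, then $\tau=1$, and $R(t,x,y)\ge\eta\jb{x}^{-2}$ whenever $(t,x',y)\in\cN_A$ for some $x'$.
\end{itemize}
\end{hypothesis}

\begin{lemma}\label{amp}
Let $R\ge0$ be continuous and positive on a relatively open set $\Omega\subset[0,T]\times\R^n$, and let $\mathcal K\subset\Omega$ be compact. There are $A,B,a,\eta$ that satisfy (i)--(iii) with $\tau=1$, such that $\cN_A\subset\Omega$, $a^2\le R$, and $a^2\ge R/72$ on $\mathcal K$. If $(u,R)$ is strict on $J$ and $\Omega=J\times\R^n$, we may also require (iv) and (v).
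\end{lemma}

\begin{proof}
Take $\tilde R\in C^\infty(\Omega)$ with $R/2\le\tilde R\le R$. Take $\chi_1,\chi_2,\chi_3\in C_c^\infty(\Omega;[0,1])$ with $\chi_3=1$ on $\mathcal K$ and $\chi_i=1$ near $\supp\chi_{i+1}$. Set $A=\frac12\chi_1\tilde R$, $B=\frac18\chi_2\tilde R$, $a=\frac16\chi_3\tilde R^{1/2}$, and choose $\eta$ small.
\end{proof}

From now on Hypothesis \ref{H} is in force. Constants $C$ depend only on $\alpha$, $d$, $\eta$, $C_0$ and the $C_{i,k}$. In particular they do not depend on $\tau$ or on the parameters $\sigma,h,\ell,K$ introduced below. If $\Phi$ is supported in $\cN_A$, then \eqref{far} and (v) give
\begin{equation}\label{tail}
|D_x^{\alpha+2}\Phi(t,x,y)|\le C\|\Phi\|_{L^\infty}R(t,x,y)\quad\text{if }\operatorname{dist}\big(x,\supp\Phi(t,\cdot,y)\big)\ge\eta/2 .
\end{equation}

\subsection{Tubes}
Let $0<h\le\sigma\le\eta$ and $y_j=\sigma j$ for $j\in\Z^d$. We write $f_j(t,x)=f(t,x,y_j)$ for $f=A,B,a$. With $\Theta=\Theta_{\sigma,h}$ on $\R^d$, set
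\[
\Phi_1=-\epsilon\sum_jA_j(t,x)\Theta(y-y_j),\qquad H=(\sigma/h)^d,\qquad\nu=\sigma+\tau^{-1}\|\Theta\|_{L^\infty}.
\]
The summands have disjoint supports, contained in $\cN_A$. Let $(v_1,R_1)$ be obtained from $(u,R)$ and $\Phi_1$ by \eqref{upd}.

\begin{lemma}\label{tubes}
We have $|v_1|\le C\nu$. If $\nu$ is small enough, depending only on the constants in Hypothesis \ref{H}, then
\begin{equation}\label{R1}
R_1\ge\tfrac14R+H\sum_jA_j\,\beta\Big(\frac{y-y_j}h\Big).
\end{equation}
\end{lemma}

\begin{proof}
By (iii), $|\Phi_1|+|v_1|\le C\nu$. Lemma \ref{rad} gives
\[
-P\Phi_1=H\sum_jA_j\beta\Big(\frac{y-y_j}h\Big)-\sum_jA_j\beta\Big(\frac{y-y_j}\sigma\Big)-(\partial_t\partial_x+D_x^{\alpha+2})\Phi_1 .
\]
On $\cN_A$, the second sum is at most $A+C\sigma/\tau\le R/2+C\nu/\tau$. The last term and $2uv_1+v_1^2$ are bounded there by $C\nu/\tau$. Finally $C\nu/\tau\le C\eta^{-1}\nu R$ by (ii).

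Outside $\cN_A$, only $D_x^{\alpha+2}\Phi_1$ can be nonzero. Since $\sigma\le\eta$, estimate \eqref{tail} applies and bounds it by $C\nu R$.
\end{proof}

\subsection{Packets}
Here $d=1$, $\epsilon=1$ and $1\le\alpha\le2$. Let $0<\ell\le\eta$, let $K$ be large, and set
\begin{equation}\label{par}
V=(\alpha+1)K^\alpha,\quad r=K^{-\frac{\alpha}{\alpha+2}},\quad h=2\ell V^{-1/2},\quad\Lambda=H\frac{\ell^2}{r^2}=\frac{\sigma\ell V^{1/2}}{2r^2}.
\end{equation}
We write $o(1)$ for a quantity that tends to $0$ uniformly as $K\to\infty$, with $\tau,\sigma,\ell$ fixed. For $j,k\in\Z$, introduce the moving coordinates
\[
Z_{jk}=(X_k,Y_j)=\big(x+Vt-k\ell,\ V^{1/2}(y-y_j)\big).
\]
With $\Gamma=\Theta_{\ell,r}$ on $\R^2$, define
\[
\Phi_2=-\frac HV\sum_{j,k}E_j(t,x,X_k)\Gamma(Z_{jk}),\qquad E_j(t,x,X)=B_j\Big(t,x-\frac X2\Big)+\frac{X^2}8\partial_x^2B_j(t,x).
\]
The summands again have disjoint supports. Let $(v_2,R_2)$ be obtained from $(u+v_1,R_1)$ and $\Phi_2$ by \eqref{upd}.

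\begin{lemma}\label{packets}
Assume that $\nu$ is as small as in Lemma \ref{tubes}. There is $\ell_0>0$, depending only on the constants in Hypothesis \ref{H}, such that for $\ell\le\ell_0$ and $K$ large
\begin{equation}\label{R2}
R_2\ge\tfrac18R+\Lambda\sum_{j,k}B_j\Big(t,x-\frac{X_k}2\Big)\beta\Big(\frac{Z_{jk}}r\Big).
\end{equation}
Moreover $v_2^2=o(1)H$ and $\|v_2\|_{C_TL^2}=o(1)$.
\end{lemma}

\begin{proof}
The function $\Phi_2$ and the sum in \eqref{R2} are supported in
\[
\mathcal T=\bigcup_j\{(t,x,y):(t,x,y_j)\in\cN_B,\ |y-y_j|\le h/4\}\subset\cN_A .
\]
On $\mathcal T$ we have $R_1\ge R/4+HA_j$ by \eqref{R1}, and $A_j-B_j\ge3\eta/(4\tau)$ by (i) and (ii).

\emph{The principal part.} On functions of $(t,x,X,Y)$ evaluated at $(X,Y)=Z_{jk}$, the operator $\partial_t\partial_x+\partial_y^2$ acts as
\[
V(\Delta_Z+\partial_x\partial_X)+\partial_t(\partial_x+\partial_X).
\]
We drop the indices and denote $x$-derivatives of $B$ by primes. Then
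\[
(\Delta_Z+\partial_x\partial_X)(E\Gamma)=E\Delta\Gamma+(2E_X+E_x)\Gamma_X+(E_{XX}+E_{xX})\Gamma .
\]
The function $E$ was chosen so that both coefficients vanish at $X=0$:
\begin{align*}
2E_X+E_x&=\tfrac12XB''(x)+\tfrac18X^2B'''(x),\\
E_{XX}+E_{xX}&=\tfrac14\big(B''(x)-B''(x-X/2)\big)+\tfrac14XB'''(x).
\end{align*}
By Lemma \ref{rad}, $|X|(|\Gamma_X|+|\Gamma|)\lesssim\ell^2$. So these two terms contribute at most $C\ell^2/\tau$.

Next, $|X|\le r$ on the support of $\beta(Z/r)$ and $|X|\le\ell$ on that of $\beta(Z/\ell)$. Therefore
\[
E\Delta\Gamma\ge\frac{\ell^2}{r^2}B(x-X/2)\beta(Z/r)-B(x)-C\ell/\tau .
\]
Finally $V^{-1}|(\partial_x+\partial_X)(E_t\Gamma)|\le CV^{-1}\tau^{-2}r^{-1}=o(1)$. Altogether, on $\mathcal T$,
\begin{equation}\label{princ}
-(\partial_t\partial_x+\partial_y^2)\Phi_2\ge\Lambda\sum_{j,k}B_j\Big(t,x-\frac{X_k}2\Big)\beta\Big(\frac{Z_{jk}}r\Big)-H\big(B_j+C\ell/\tau+o(1)\big).
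\end{equation}

\emph{The dispersive term.} Lemma \ref{rad} gives $|\partial_x^i\Phi_2|\le CH\tau^{-1}V^{-1}\ell^2r^{-i}$ for $1\le i\le6$. Since $r^{-\alpha-2}=K^\alpha$, estimate \eqref{near} with $\lambda=1/r$ yields
\[
|D_x^{\alpha+2}\Phi_2|\le CH\ell^2/\tau .
\]
Outside $\mathcal T$ we use \eqref{tail} instead. As $H=\sigma V^{1/2}/(2\ell)$, we have $\|\Phi_2\|_{L^\infty}=o(1)$. Hence $|D_x^{\alpha+2}\Phi_2|\le o(1)R$ outside $\mathcal T$.

\emph{The quadratic terms.} For fixed $\tau,\sigma,\ell$,
\[
v_2^2/H=O\big(HV^{-2}r^{-4}\big)=O\Big(K^{\frac{\alpha(2-3\alpha)}{2(\alpha+2)}}\Big)=o(1).
\]
Since $H\to\infty$ and $u+v_1$ is bounded on $\mathcal T$, this gives $|2(u+v_1)v_2+v_2^2|=o(1)H$. Each time slice of $\mathcal T$ has measure at most $C/H$, so $\|v_2\|_{C_TL^2}=o(1)$.

Adding these bounds to \eqref{R1} and \eqref{princ}, we find that on $\mathcal T$ the left side of \eqref{R2} exceeds the right side by at least
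\[
H\big(3\eta/(4\tau)-C\ell/\tau-o(1)\big).
\]
This is positive for $\ell\le\ell_0$ and $K$ large. Outside $\mathcal T$ we have $R_2\ge R/4-o(1)R$.
\end{proof}

\section{Conversion of the defect into a wave}\label{s4}

We now add a wave of frequency $K$ on the set where the defect has been concentrated. In cases (B) and (C) we keep the parameters \eqref{par} and set
\[
b=\Lambda^{1/2}\sum_{j,k}a_j\,\psi(Z_{jk}/r),\qquad\mathcal W=\bigcup_{j,k}\{(t,x,y_j)\in\cN_a,\ |Z_{jk}|\le r/4\}.
\]
In case (A) there are no packets. We take $\Phi_2=0$, $R_2=R_1$, $V=(\alpha+1)K^\alpha$, and
\begin{equation}\label{parA}
\tau=r=1,\qquad\sigma=1/\log K,\qquad h=K^{-(\alpha+1)/2},\qquad\Lambda=H .
\end{equation}
Then $\nu\le C/\log K$ by Lemma \ref{rad}, and $o(1)$ simply refers to $K\to\infty$. We set
\[
b=\Lambda^{1/2}\sum_ja_j\,\psi\Big(\frac{y-y_j}h\Big),\qquad\mathcal W=\bigcup_j\{(t,x,y_j)\in\cN_a,\ |y-y_j|\le h/4\}.
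\]

In all cases $r^{-2}\le K$, $\Lambda\to\infty$ and $\supp b\subset\mathcal W\subset\cN_A$. Each time slice of $\supp b$ has measure at most $C/\Lambda$. By \eqref{R1}, \eqref{R2} and Hypothesis \ref{H}, for $K$ large,
\begin{equation}\label{margin}
R_2\ge\tfrac18R\ \text{ everywhere},\qquad R_2\ge\tfrac18R+\tfrac12\Lambda B_j\ge\tfrac18R+b^2+\frac{\eta\Lambda}{4\tau}\ \text{ on }\mathcal W .
\end{equation}
Define
\[
\Phi_3=-K^{-2}b\cos\theta,\qquad\theta=Kx+K^{\alpha+1}t,
\]
and let $(v_3,R_3)$ be obtained from $(u+v_1+v_2,R_2)$ and $\Phi_3$ by \eqref{upd}.

\begin{lemma}\label{wave}
There is $C_*$, depending only on $\ell$ and on the constants in Hypothesis \ref{H}, such that if
\begin{equation}\label{key}
\Lambda\ge C_*\,\tau K^{2\alpha-2}
\end{equation}
and $K$ is large, then $R_3\ge R/16$. Moreover there is an absolute constant $c_1\in(0,1)$ such that, for all $t$,
\begin{equation}\label{m3}
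c_1\int a^2dz-e\le\|v_3(t)\|_{L^2}^2\le\int a^2dz+e,\qquad e=C(\sigma+\ell)/\tau+o(1).
\end{equation}
In case (A), $\ell$ is to be omitted.
\end{lemma}

\begin{proof}
Put $b_*=(\Lambda/\tau)^{1/2}$. A direct computation gives
\[
P(e^{i\theta}b)=e^{i\theta}\big[iK(\partial_t-V\partial_x)b+b_{tx}+\epsilon\Delta_yb+q(-i\partial_x)b\big],
\]
where
\[
q(\xi)=|K+\xi|^{\alpha+2}-K^{\alpha+2}-(\alpha+2)K^{\alpha+1}\xi,\qquad|q(\xi)|\lesssim(K^\alpha+|\xi|^\alpha)\xi^2 .
\]
The operator $\partial_t-V\partial_x$ annihilates the factors $\psi$ in $b$, so it falls only on $a_j$. For $K$ large we have $\tau^{-1}\le V$. The first three terms in the bracket are then bounded by $CK^{\alpha+1}b_*$, because $Vr^{-2}\lesssim K^{\alpha+1}$, and $h^{-2}=K^{\alpha+1}$ in case (A).

For fixed $(t,y)$, the function $b$ is a sum of at most $C/\ell$ bumps (one in case (A)) of height $Cb_*$ and length $Cr$. So its Fourier transform in $x$ is bounded by $C_\ell b_*r\jb{r\xi}^{-8}$, and the fourth term is at most $C_\ell K^\alpha r^{-2}b_*$. Hence
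\begin{equation}\label{P3}
|P\Phi_3|\le C_\ell K^{\alpha-1}b_* .
\end{equation}
If $C_*$ is large, \eqref{key} makes the right side at most $\eta b_*^2/8$.

Since $Kr\ge K^{1/2}$, we have
\begin{equation}\label{v3}
v_3=b\cos\theta+o(1)b_*\mathbf 1_{\supp b}.
\end{equation}
Also $|u+v_1+v_2|=o(1)b_*$ on $\mathcal W$, by (iv) and Lemmas \ref{tubes} and \ref{packets}. Therefore
\[
2|u+v_1+v_2||v_3|+v_3^2\le b^2+o(1)b_*^2 .
\]
Together with \eqref{margin} and \eqref{P3}, this gives $R_3\ge R/8$ on $\mathcal W$.

At a point outside $\mathcal W$ we have $R_3=R_2-D_x^{\alpha+2}\Phi_3$, and $x$ is at distance at least $\min(r/8,\eta)$ from $\supp b(t,\cdot,y)$. We use \eqref{far} and integrate by parts against $\cos\theta$. Each integration gains a factor $O((Kr)^{-1})=O(K^{-1/2})$, so $|D_x^{\alpha+2}\Phi_3|\le o(1)\jb{x}^{-2}$. This term vanishes if $\alpha=2$ or if $b(t,\cdot,y)\equiv0$, and otherwise it is $o(1)R$ by (v). Thus $R_3\ge R/16$ everywhere.

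We turn to \eqref{m3}. By \eqref{v3}, the bound on the measure of $\supp b$, and one integration by parts in $\int b^2\cos2\theta$, we get $\|v_3\|_{L^2}^2=\frac12\int b^2+o(1)$. In case (A),
\[
\int b^2=\|\psi\|_{L^2}^2\,\sigma^d\sum_j\int a_j^2\,dx .
\]
In cases (B) and (C),
\[
\int b^2=\tfrac12\|\psi\|_{L^2}^2\,\sigma\ell\sum_{j,k}a^2(t,k\ell-Vt,y_j)+o(1).
\]
These are Riemann sums for $\int a^2dz$, with error at most $C(\sigma+\ell)/\tau$. Since $0<\|\psi\|_{L^2}\le1$, \eqref{m3} follows.
\end{proof}

The next proposition collects the three steps.

\begin{proposition}\label{step}
Assume Hypothesis \ref{H}, and let $m$ be a weight and $\delta>0$. In cases (A) and (B) assume $\tau=1$. In case (C) assume $\tau\le\tau_0$, where $\tau_0>0$ depends only on $\delta$, $m$ and the constants in Hypothesis \ref{H}. Then there is $\Phi\in C_c^\infty$, supported in $\cN_A$, such that the functions $v,R'$ in \eqref{upd} satisfy $R'\ge R/16$ and, for all $t$,
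\begin{gather}
c_1\int a^2dz-\frac\delta\tau\le\|v(t)\|_{L^2}^2\le\int a^2dz+\frac\delta\tau,\label{s1}\\
\|v(t)\|_{L^1}+\|v(t)\|_{L^2_m}\le\delta .\label{s2}
\end{gather}
\end{proposition}

\begin{proof}
We take $\Phi=\Phi_1+\Phi_2+\Phi_3$. We must make $\nu$ and $\ell$ small while keeping \eqref{key}.

In case (A), $\nu\to0$ and
\[
\Lambda K^{2-2\alpha}=(\log K)^{-d}K^{\frac{d+4-(4-d)\alpha}2}\to\infty ,
\]
because $(4-d)\alpha<d+4$. It suffices to take $K$ large.

In cases (B) and (C) we first fix $\ell$ small. By \eqref{par},
\[
\frac{\Lambda}{\tau K^{2\alpha-2}}=\frac{\sqrt{\alpha+1}}2\,\frac{\sigma\ell}\tau\,K^{\frac{(2-\alpha)(3\alpha+4)}{2(\alpha+2)}},\qquad\nu\lesssim\sigma+\frac{\sigma^2}\tau .
\]
In case (B) the exponent is positive. We fix $\sigma$ small and then take $K$ large.

In case (C) the exponent is zero, and we set $\sigma=\tau^{3/4}$. Then $\nu\lesssim\tau^{1/2}$, and the quotient above equals $\frac{\sqrt3}2\ell\tau^{-1/4}$. Since $\ell$ and $C_*$ do not depend on $\tau$, both requirements hold for $\tau$ small. We then take $K$ large.

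Lemma \ref{wave} now gives $R'\ge R/16$. The $L^1$ and $L^2$ norms of $v_1+v_2$ are at most $C\nu+o(1)$, so \eqref{s1} follows from \eqref{m3}. Next, $\|v_3\|_{L^1}\le C\tau^{-1/2}\Lambda^{-1/2}=o(1)$. Finally, for every $L>0$,
\[
\|v_3\|_{L^2_m}\lesssim\|v_3\|_{L^2}\sup_{|\xi|\ge L}m+L^2\|m\|_{L^\infty}\|\Phi_3\|_{L^2}.
\]
Here $\|v_3\|_{L^2}$ is bounded and $\|\Phi_3\|_{L^2}\to0$ as $K\to\infty$. Hence $\|v_3\|_{L^2_m}=o(1)$, and \eqref{s2} follows.
\end{proof}

\section{Non-uniqueness in $L^2$}

In this section we assume (A) or (B). We write $\mathcal R(t)=\int R(t)\,dz$, with the same primes and indices as $R$, and we set $c_2=c_1/72$.

\subsection{From subsolutions to solutions}

\begin{lemma}\label{iter}
Let $(u,R)$ be strict on $J$, let $I\subset J$ be compact, and let $\delta>0$. There is a subsolution $(u',R')$ with the same total mass and the following properties. We have $R'\ge R/16$. The differences $u'-u$ and $R'-R$ vanish for $t\notin J$ and are continuous on $[0,T]\times\R^n$. For all $t$,
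\begin{gather*}
\|u'(t)-u(t)\|_{H^{-1,0}}\le\delta,\qquad\|u'(t)-u(t)\|_{L^2}^2\le\mathcal R(t)+\delta,\\
\mathcal R'(t)\le\big(1-c_2\mathbf 1_I(t)\big)\mathcal R(t)+\delta .
\end{gather*}
\end{lemma}

\begin{proof}
Since $R\in C_TL^1$, there is $L$ such that $\int_{|z|>L}R\,dz\le\delta/2$ for all $t$. Apply Lemma \ref{amp} with $\Omega=J\times\R^n$ and $\mathcal K=I\times\{|z|\le L\}$. Then apply Proposition \ref{step} with $m=\jb{\xi}^{-1}$ and a small $\delta'$ in place of $\delta$, and put $u'=u+v$. By \eqref{massid},
\[
\mathcal R'=\mathcal R-\|v\|_{L^2}^2-2\int uv,\qquad\Big|\int uv\Big|\le C_0\delta'.
\]
The claims now follow from \eqref{s1} and \eqref{s2}.
\end{proof}

In particular $(u',R')$ is strict wherever $(u,R)$ is.

\begin{proposition}\label{hp}
Let $(u,R)$ be a subsolution which is strict on $J\ne\emptyset$, with $R(t)=0$ for $t\notin J$. There are infinitely many weak solutions $w\in C_TL^2$ such that $w(t)=u(t)$ for $t\notin J$ and
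\[
\|w(t)\|_{L^2}^2=\|u(t)\|_{L^2}^2+\mathcal R(t)\quad\text{for all }t .
\]
\end{proposition}

\begin{proof}
Fix $\delta>0$ and start from $(u_0,R_0)=(u,R)$. Given $(u_q,R_q)$, let $\varrho_q=\max_t\mathcal R_q(t)>0$. The set $I_q=\{t:\mathcal R_q(t)\ge\varrho_q/2\}$ is a compact subset of $J$. We obtain $(u_{q+1},R_{q+1})$ from Lemma \ref{iter}, applied with $I_q$ and $\delta_q=\min(c_2\varrho_q/2,2^{-q-1}\delta)$. Then
\[
\varrho_{q+1}\le(1-c_2/2)\varrho_q,\qquad\|u_{q+1}-u_q\|_{C_TL^2}^2\le2\varrho_q .
\]
So $u_q$ converges in $C_TL^2$ to some $w$, and $R_q\to0$ in $C_TL^1$. Passing to the limit in \eqref{rel} and in the total mass, we see that $w$ is a weak solution with the stated properties.

Moreover $\|w-u\|_{C_TH^{-1,0}}\le\delta$, whereas $w\neq u$ because its mass is larger on $J$. Letting $\delta\to0$ produces infinitely many distinct solutions.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}
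Let $\rho=\jb{x}^{-2}\jb{y}^{-4}\in L^1\cap H^\infty$. For $\delta$ small, set
\[
\mathcal C=\{\lambda\in C([0,T]):0\le\lambda\le\delta\}.
\]
By Lemma \ref{stab}, each $\lambda\in\mathcal C$ gives a subsolution $(u^\lambda,\lambda\rho)$ with datum $\phi$, and $u^\lambda$ is bounded in $C_TH^3$ uniformly in $\lambda$. This subsolution is strict on $\{\lambda>0\}$.

\emph{Part (1).} Take $\lambda=\delta(t-t_0)_+/T$. Then $u^\lambda=\bar u$ on $[0,t_0]$, and we apply Proposition \ref{hp} with $J=(t_0,T]$.

\emph{Part (2).} We first find a strict subsolution with constant total mass. Put
\[
\kappa^\lambda(t)=\frac{2}{\|\rho\|_{L^1}}\int u^\lambda(t)\rho_x\,dz,\qquad\text{so that}\qquad\frac d{dt}\|u^\lambda\|_{L^2}^2=-\lambda\kappa^\lambda\|\rho\|_{L^1}.
\]
We have $|\kappa^\lambda|\le C_1$ on $\mathcal C$. The map $\lambda\mapsto\kappa^\lambda$ is continuous, by the $L^2$ energy estimate for the difference of two solutions. Hence
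\[
\lambda\longmapsto\delta\exp\Big(-C_1T+\int_0^t\kappa^\lambda\,dt'\Big)
\]
is a continuous map from $\mathcal C$ into a compact subset of $\mathcal C$. By Schauder's theorem it has a fixed point $\lambda$, which is positive and satisfies $\lambda'=\lambda\kappa^\lambda$. Thus $(u_0,R_0)=(u^\lambda,\lambda\rho)$ is strict on $[0,T]$ and has constant total mass.

Next we remove the defect at the initial time only. Given $(u_q,R_q)$, choose $0<t_q\le2^{-q}T$ such that $\mathcal R_q\le2\mathcal R_q(0)$ on $[0,t_q)$. Apply Lemma \ref{iter} with $J=[0,t_q)$, $I=\{0\}$, and $c_2\mathcal R_q(0)/2$ in place of $\delta$. The new subsolution is strict on $[0,T]$, it is unchanged on $[t_q,T]$, and
\begin{gather*}
\mathcal R_{q+1}(0)\le(1-c_2/2)\mathcal R_q(0),\\
\|u_{q+1}-u_q\|_{C_TL^2}^2\le3\mathcal R_q(0),\qquad\|R_{q+1}-R_q\|_{C_TL^1}\le5\mathcal R_q(0).
\end{gather*}
So $(u_q,R_q)$ converges to a subsolution $(u,R)$ with constant total mass, $R(0)=0$ and $\|u(0)-\phi\|_{L^2}\lesssim\delta^{1/2}$. It is strict on $(0,T]$, because the sequence is eventually constant on $[t,T]$ for each $t>0$. Proposition \ref{hp} with $J=(0,T]$ gives infinitely many solutions with datum $u(0)$ and constant mass. Since $\delta$ is arbitrarily small, the proof is complete. \qed

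\section{The KP-II equation on the plane}

We now assume (C). Replacing $m$ by $\max(m,\jb{\xi}^{-1})$, we may suppose that $L^2_m\subset H^{-3}$. Let $\mathcal S$ be the set of subsolutions such that
\[
u\in C_TH^\infty,\qquad R\in C_T(H^\infty\cap L^1),\qquad (u,R)=(\bar u,0)\ \text{ on }[0,t_0].
\]
We write $L^p_{t,z}$ for $L^p([0,T]\times\R^2)$.

\begin{lemma}\label{pulse}
Let $(u,R)\in\mathcal S$ with $R\not\equiv0$, and let $\delta>0$. There is $(u',R')\in\mathcal S$ such that
\[
\|u'-u\|_{C_TL^2_m}\le\delta,\quad\|u'-u\|_{L^2_{t,z}}\le2\|R\|_{L^1_{t,z}}^{1/2},\quad\|R'\|_{L^1_{t,z}}\le\Big(1-\frac{c_1}{400}\Big)\|R\|_{L^1_{t,z}}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: concentration in time.} Choose $S\in C_c^\infty((t_0,T)\times\R^2)$ with $0\le S\le R$ and $\iint S\ge\frac12\iint R$. Choose $g\in C_c^\infty((0,1))$ with $g\ge0$ and $\int g=1$. For $N$ large and $0<\tau\le1/N$, set
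\[
S_i(s,z)=\frac1Ng(s)S\Big(\frac iN,z\Big),\qquad S^\tau(t,z)=\sum_i\frac1\tau S_i\Big(\frac{t-i/N}\tau,z\Big).
\]
This is a finite sum of pulses with disjoint time supports, contained in $(t_0,T)$. The integral $\iint S^\tau$ does not depend on $\tau$, and it tends to $\iint S$ as $N\to\infty$.

The map $(t,t')\mapsto U(-t)\partial_xS(t')$ is uniformly continuous from $[0,T]^2$ to $H^4$. Comparing $S^\tau$ and $S$ on each interval $[i/N,(i+1)/N]$, we obtain
\[
\sup_{0<\tau\le1/N}\ \Big\|\int_0^tU(t-t')\partial_x(S^\tau-S)\,dt'\Big\|_{C_TH^4}\longrightarrow0\quad\text{as }N\to\infty .
\]
By Lemma \ref{stab}, for $N$ large there is $(u^\tau,R^\tau)\in\mathcal S$ with $R^\tau=R-S+S^\tau\ge S^\tau$. Moreover $u^\tau\to u$ in $C_TH^3$ as $N\to\infty$, uniformly in $\tau$. We fix $N$ so large that $\|u^\tau-u\|_{C_TH^3}$ and $|\iint(S^\tau-S)|$ are as small as needed below.

\emph{Step 2: conversion of each pulse.} For each nonzero $S_i$, apply Lemma \ref{amp} to the function $S_i$ on $[0,1]\times\R^2$, with $\Omega=\{S_i>0\}$. If $\mathcal K$ is large enough, we get amplitudes $A^i,B^i,a^i$ with
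\[
\frac1{100}\iint S_i\le\iint(a^i)^2\le\iint S_i .
\]
Evaluate the functions $\tau^{-1}A^i$, $\tau^{-1}B^i$ and $\tau^{-1/2}a^i$ at $((t-i/N)/\tau,z)$. They satisfy Hypothesis \ref{H} for $(u^\tau,R^\tau)$, with constants independent of $\tau$. Indeed (iv) follows from the uniform $H^3$ bound on $u^\tau$, and (v) is void.

Given $\delta'>0$, take $\tau$ so small that Proposition \ref{step} applies, with $\delta'$ in place of $\delta$, to each of the finitely many pulses. The resulting functions $\Phi$ have disjoint time supports. Their sum defines $v$ and $R'\ge0$ through \eqref{upd}, and $(u',R')=(u^\tau+v,R')$ belongs to $\mathcal S$.

We have $\|v\|_{C_TL^2_m}\le\delta'$. Integrating \eqref{s1} over the pulses, each of which lasts a time at most $\tau$, we get
\[
\frac{c_1}{100}\iint S^\tau-NT\delta'\le\|v\|_{L^2_{t,z}}^2\le\iint S^\tau+NT\delta'.
\]
By \eqref{massid} and \eqref{s2},
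\[
\iint R'\le\iint R+\iint(S^\tau-S)-\|v\|_{L^2_{t,z}}^2+2T\|u^\tau\|_{L^\infty}\delta'.
\]
Since $\iint S\ge\frac12\iint R$, the three claims follow for $\delta'$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By Lemma \ref{stab}, there is $(u_0,R_0)\in\mathcal S$ with $R_0=\delta_0(t-t_0)_+\rho$ for some small $\delta_0>0$. Since $\partial_xR_0\not\equiv0$, the function $u_0$ is not a weak solution.

Fix $\delta>0$ and apply Lemma \ref{pulse} repeatedly, with $2^{-q-1}\delta$ at step $q$. We stop if the defect ever vanishes. The norms $\|R_q\|_{L^1_{t,z}}$ decay geometrically, so $u_q$ converges in $C_TL^2_m\cap L^2_{t,z}$ to some $w$. Then $u_q^2+R_q\to w^2$ in $L^1_{t,z}$, and we can pass to the limit in \eqref{rel}.

Thus $w$ is a weak solution that equals $\bar u$ on $[0,t_0]$, and $0<\|w-u_0\|_{C_TL^2_m}\le\delta$. Letting $\delta\to0$ gives infinitely many such solutions.
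\end{proof}

\end{document}
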